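\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\as}{\alpha_s}
\newcommand{\ep}{\epsilon}
\newcommand{\rls}{\rho_{LS}^3}
\newcommand{\V}{{\cal V}}
\newcommand{\W}{{\cal W}}
\newcommand{\T}{{\cal T}}
\newcommand{\A}{{\cal A}}
\newcommand{\Ft}{\tilde F}
\newcommand{\sla}[1]{\slashed{#1}}
\newcommand{\II}[1]{\big[\!\big[#1\big]\!\big]}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\nn}{\nonumber}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf\boldmath Spin-orbit operator effects in $\bar B\to X_c\ell\nu$ at $O(\as)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We obtain the $O(\as)$ Wilson coefficient of the spin-orbit operator in the triple differential rate of inclusive semileptonic $B$ decays, for arbitrary charm mass. This is the first radiative correction of order $1/m_b^3$ that applies to lepton energy and hadronic mass moments. We also show that the reparameterization relation used so far for the total width and the $q^2$ spectrum misses a term proportional to the anomalous chromomagnetic moment, and we derive the corrected relation to all orders in $\as$.
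\end{abstract}

\section{Introduction}

The inclusive determination of $|V_{cb}|$ rests on an Operator Product Expansion (OPE) in $\as$ and $\Lambda_{\rm QCD}/m_b$ \cite{ope}. Its non-perturbative parameters are fitted to moments of the lepton energy, of the hadronic mass and of $q^2$. Predicting all these moments, with experimental cuts, requires the Wilson coefficients of the triple differential rate.

At tree level these coefficients are known at $O(1/m_b^3)$ \cite{GK} and up to $O(1/m_b^5)$ \cite{high}. The $O(\as)$ correction to the free quark decay can be found in \cite{Aquila}. For the kinetic operator, the $O(\as)$ correction was computed numerically in \cite{BBL} and analytically by Alberti, Ewerth, Gambino and Nandi \cite{AEGN}. The chromomagnetic operator followed in \cite{AGN}.

At $O(\as/m_b^3)$ there are results only for the width and the $q^2$ spectrum \cite{MMP,Moreno}. No correction of this order is available for the lepton energy and hadronic mass moments; see Table~1 of the recent global fit \cite{fit}. Moreover, Refs.~\cite{MMP,Moreno} compute the Darwin coefficient but take the spin-orbit coefficient from a reparameterization invariance (RI) relation due to Manohar \cite{Manohar}. For the triple differential rate, Ref.~\cite{Manohar} shows that the chromomagnetic and spin-orbit terms derive from a common tensor. That tensor is left undetermined, and the chromomagnetic coefficient does not fix it.

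In this paper we compute the missing components at one loop and obtain the complete $O(\as\rls/m_b^3)$ correction to the five structure functions. The result consists of parametric integrals of explicit polynomials, whose discontinuities follow from a single formula. We also find that the RI relation needs an additional term. As a check we recompute chromomagnetic coefficients; we agree with \cite{AGN} wherever we have compared, except for rational contact terms in $W_3$. We do not compute the Darwin coefficient, and we do not evaluate moments numerically.

Section 2 fixes the notation and gives the general form of the result together with its tree-level value. Section 3 describes the calculation, and section 4 contains the one-loop results and their checks. The RI relation is the subject of section 5, and section 6 is a summary. The integrals are given in the Appendix.

\section{Notation and leading order results}

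We use pole masses, set $m_b=1$, and denote by $v$ the $B$ velocity. With $p=v$ and $p'=p-q$ we define
\begin{equation}
\rho=m_c^2,\quad z=p'^2,\quad u=z-\rho,\quad E=p\cdot p',\quad P^2=E^2-z=\lambda/4,\quad \tau=(1-E)/P .
\end{equation}
Here $u$ is the $\hat u$ of \cite{AEGN}, and $E_0,\lambda_0$ are the values at $u=0$ for fixed $q^2$. We write $(ab)=a\cdot b$ and $(ab)_\perp=g^\perp_{\mu\nu}a^\mu b^\nu$, with $g^\perp_{\mu\nu}=g_{\mu\nu}-p_\mu p_\nu$. The non-perturbative parameters are
\begin{equation}
\mu_\pi^2=-\langle\pi_\perp^2\rangle,\qquad
\mu_G^2=\langle\gamma_{\mu\nu}\pi_\perp^\mu\pi_\perp^\nu\rangle,\qquad
\rls=\tfrac12\langle\gamma_{\mu\nu}\{\pi_\perp^\mu,[v\cdot\pi,\pi_\perp^\nu]\}\rangle ,
\end{equation}
where $\pi$ is the residual covariant momentum, $\gamma_{\mu\nu}=\frac12[\gamma_\mu,\gamma_\nu]$ and $\langle X\rangle=\langle\bar B|\bar b_vXb_v|\bar B\rangle/2M_B$. The states are physical and the operators are renormalized in the $\overline{\rm MS}$ scheme. The Lagrangian coefficients \cite{Luke}
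\begin{equation}
c_F=1+\kappa,\qquad c_S=2c_F-1,\qquad
\kappa=\frac{\as}{2\pi}\Big[C_F+C_A\Big(1+\ln\frac{\mu}{m_b}\Big)\Big]+O(\as^2)
\label{cF}
\end{equation}
are not absorbed into the parameters. The hadronic tensor is normalized and decomposed as in \cite{AEGN},
\[
W^{\mu\nu}=-W_1g^{\mu\nu}+W_2v^\mu v^\nu+{\rm i}W_3\varepsilon^{\mu\nu\alpha\beta}v_\alpha q_\beta+W_4q^\mu q^\nu+W_5(v^\mu q^\nu+v^\nu q^\mu),
\]
and each structure function is expanded as
\begin{equation}
W=W^{(b)}+\frac{\mu_\pi^2}{2m_b^2}W^{(\pi)}+\frac{\mu_G^2}{2m_b^2}W^{(G)}+\frac{\rls}{2m_b^3}W^{(LS)}+\dots,
\label{exp}
\end{equation}
with $W^{(X)}=W^{(X,0)}+\frac{\as}{\pi}W^{(X,1)}+\dots$

Let $\W$ be the contraction of $W^{\mu\nu}$ with the lepton tensor. It is bilinear in the lepton and antineutrino momenta $\ell$ and $\nu$, which we treat as arbitrary vectors independent of $q$. We write $\W={\rm Disc}\,\T\equiv-\frac1\pi{\rm Im}\,\T(u+{\rm i}0)$, normalized so that $\T=(\nu p)(\ell p')/u$ for a free quark at tree level.

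Take $p'=(E,0,0,P)$. Let $\W_{ij}$, with $i,j=\pm1$, be the value of $\W$ at $\nu=(1,0,0,-i)$, $\ell=(1,0,0,j)$, and let $\W_{TT}$ be its value at $\nu=\ell=(0,1,0,0)$. Then
\begin{align}
W_1&=\W_{++}+\W_{--},\qquad PW_3=\W_{--}-\W_{++},\qquad P^2W_4=-\sum ij\,\W_{ij}-4\W_{TT},\nn\\
W_2&=\sum(1+i\tau)(1-j\tau)\W_{ij}+4(1-\tau^2)\W_{TT},\label{Wi}\\
PW_5&=4\tau\W_{TT}-\tfrac12\sum(i-j-2ij\tau)\W_{ij}.\nn
\end{align}

We show in section 3 that, to all orders in $\as$, the free quark amplitude $f=\T^{(b)}$ and one vector $\V^\mu$ determine all the terms displayed in (\ref{exp}):
\begin{equation}
\boxed{\;\T^{(\pi)}=-f-\tfrac13\dv\partial f,\qquad
\T^{(G)}=\tfrac23\,\V(p),\qquad
\T^{(LS)}=-\T^{(G)}-\kappa f-\tfrac13\dv\V .\;}
\label{master}
\end{equation}
Here $\V(n)=n\cdot\V$, the derivative $\partial=\partial/\partial p$ is taken at fixed $q,\ell,\nu$, and $\dv\V=\partial_\perp\!\cdot\V_\perp$ is the divergence on the hyperboloid $p^2=1$. Apart from the term $\kappa f$, this is the structure found in \cite{Manohar}.

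For the components $\V_{ij}$ and $\V_{TT}$ we take $n=(0,0,0,1)$. We also define $\V_{iT}$, where $\ell=n=(0,1,0,0)$, and $\V_{Tj}$, where $\nu=n=(0,1,0,0)$. An infinitesimal boost of $p$ gives
\begin{align}
(\dv\V)_{ij}&=(2P\partial_u-2\tau-i+j)\V_{ij}+2(1+j\tau)\V_{iT}+2(1-i\tau)\V_{Tj},\nn\\
(\dv\V)_{TT}&=(2P\partial_u-2\tau)\V_{TT}+\tfrac12\sum_i\big[(1+i\tau)\V_{iT}+(1-i\tau)\V_{Ti}\big],
\label{div}
\end{align}
with $\partial_u$ at fixed $q^2$ and $\rho$.

The vector $n$ enters our results through
\begin{align}
\phi(b)&=2(bn)+(bp)(np),\qquad \chi(a,b;c)=(ac)_\perp(bn)-(bc)_\perp(an),\nn\\
\psi(c;a,b)&=(ca)\phi(b)-(cb)\phi(a)-\chi(a,b;c),\qquad \chi_0=\chi(\ell,p';\nu).
\end{align}
We write $\V=\V^{(0)}+\frac{\as}{4\pi}\V^{(1)}$. The tree-level term is $\V^{(0)}(n)=U[1/u]$, where for a function $h(u)$
\begin{equation}
U[h]=h\big[(np)(\ell\nu)_\perp-\tfrac12(\ell p)\phi(\nu)\big]+h'\big\{(\ell p')\big[2(np)(\nu p')_\perp-E\phi(\nu)\big]-\chi_0\big\}.
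\label{U}
\end{equation}
At $n=p$ this reproduces the known $W^{(G,0)}_{1,2,3}$ listed in \cite{AEGN}.

\section{The calculation of $O(\as\rls/m_b^3)$ effects}

\paragraph{Covariant form of the OPE.}
Hard loops do not depend on $v$. After integrating them out we are left with a Dirac field $b$ coupled to soft gluons. Both its action and the current product are Lorentz covariant bilinears $\bar bXb$, built from $\Pi={\rm i}D$; compare \cite{MV}. We use the external field method \cite{NSVZ} and represent $X$ by its Weyl symbol, in which symmetrized products of $\Pi$ are replaced by powers of an off-shell vector $p$. With $F_{\mu\nu}=[\Pi_\mu,\Pi_\nu]$, symbols multiply by the Moyal rule
\begin{equation}
X\star Y=XY+\tfrac12F_{\mu\nu}\,\partial^\mu X\,\partial^\nu Y+\dots
\label{star}
\end{equation}
We write $\sla F=\frac12\gamma^{\mu\nu}F_{\mu\nu}$, $(Fb)_\mu=F_{\mu\nu}b^\nu$ and $F(a,b)=a\cdot Fb$. The dual tensor is defined by $\frac12\{\sla F,\sla b\}=\Ft(s,b)$, where $s_\lambda=\gamma_\lambda\gamma_5$ is the spin. This duality squares to one, and we set $F^\pm=F\pm\Ft$.

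First order in $F$ is sufficient. Terms with $F^2$ have dimension seven, and four-quark operators have their own matrix elements. Terms with $DF$ give only the Darwin parameter. Indeed, the two spin-dependent scalars $\vec\sigma\cdot D_0\vec B$ and $\vec\sigma\cdot(\vec D\times\vec E)$ are related by the Bianchi identity, and the first is a total derivative at leading power. We omit all these contributions from now on.

A field redefinition brings the action to the form $\bar b(\sla\Pi-1+\frac\kappa2\sla F)b$. Anticommuting a symbol with this Dirac operator, we find that in forward matrix elements
\begin{equation}
X\simeq\tfrac12\{\sla p,X\}+\tfrac14F_{\mu\nu}[\gamma^\mu,\partial^\nu X]+\tfrac\kappa4\{\sla F,X\},\qquad
(p^2-1)S\simeq-c_F\sla FS ,
\label{eom}
\end{equation}
where $S$ is a scalar function. By parity and time reversal, only terms with both $F$ and spin, or with neither, have a $B$ matrix element. Eq.~(\ref{eom}) therefore reduces the OPE to
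\begin{equation}
\T=\big\langle f+\Ft_{\mu\nu}s_\lambda K^{\mu\nu\lambda}\big\rangle,\qquad p_\lambda K^{\mu\nu\lambda}=0,
\label{canon}
\end{equation}
where $f$ and $K$ depend only on the direction of $p$.

\paragraph{Matrix elements.}
Inserting the small components $\frac12\sla\pi_\perp b_v$ of the field gives $\langle\sla F\rangle=\mu_G^2-\rls$; the Pauli term changes this only at higher order. The Noether charge is $\langle\sla v\rangle=1$. Eq.~(\ref{eom}) with $X=\sla v$ and $S=1$ then gives
\[
1=\langle1\rangle+\langle v\cdot\pi\rangle+\tfrac\kappa2\mu_G^2,\qquad
2\langle v\cdot\pi\rangle-\mu_\pi^2=-c_F(\mu_G^2-\rls).
\]
The scalar density is therefore
\begin{equation}
\langle1\rangle=1-\tfrac12\mu_\pi^2+\tfrac12(\mu_G^2-\rls)-\tfrac\kappa2\rls .
\label{bb}
\end{equation}
Expanding $f$ around $v$ and using rotational invariance, we get $\langle f\rangle=f\langle1\rangle-\frac16\mu_\pi^2\,\dv\partial f$.

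For transverse $\lambda$, rotational invariance and $\sla F\simeq\Ft(s,v+\pi)$ fix
\[
\langle\Ft_{\mu\nu}s_\lambda\rangle=\frac{\mu_G^2}3\big(g^\perp_{\lambda\mu}v_\nu-g^\perp_{\lambda\nu}v_\mu\big),\qquad
\langle\Ft_{\mu\nu}s_\lambda\pi^\perp_\alpha\rangle=-\frac{\rls}6\big(g^\perp_{\lambda\mu}g^\perp_{\alpha\nu}-g^\perp_{\lambda\nu}g^\perp_{\alpha\mu}\big).
\]
Let ${\cal K}^\nu=2K^{\mu\nu}{}_\mu$. Differentiating the constraint in (\ref{canon}) shows that
\[
2g^\perp_{\lambda\mu}\partial^\perp_\nu K^{\mu\nu\lambda}=\partial_\perp\!\cdot{\cal K}-p\cdot{\cal K}=\dv{\cal K}+2p\cdot{\cal K}.
\]
The second term of (\ref{canon}) thus equals $\frac13(\mu_G^2-\rls)\,p\cdot{\cal K}-\frac16\rls\,\dv{\cal K}$. Adding the two terms proves (\ref{master}), with $\V={\cal K}+\frac32fp$.

This also tells us how to compute $\V(n)$ from a symbol. In the terms linear in $F$ we substitute
\begin{equation}
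\Ft_{\mu\nu}s_\lambda\to g^\perp_{\lambda\mu}n_\nu-g^\perp_{\lambda\nu}n_\mu ,
\label{rule}
\end{equation}
so that $\Ft(s,b)\to\phi(b)$ and $\Ft(a,b)(sc)\to\chi(a,b;c)$. By the Schouten identity, the antisymmetrized product of $\gamma\cdot Fc$, $\sla a$ and $\sla b$ becomes $\psi(c;a,b)$. Of the terms without $F$ only the part $S+\sla V$ matters. By (\ref{eom}) it gives $f=S+p\cdot V$, and it contributes $R+\kappa R_\kappa$ to $\V(n)$, where
\begin{align}
R[S,V]&=(np)\big[\tfrac32(S-\dot S)+\partial_\perp\!\cdot V\big]-\tfrac12\phi(\dot V),\nn\\
R_\kappa[S,V]&=(nV)_\perp-\tfrac32(np)(\dot S+p\cdot\dot V).
\label{R}
\end{align}
A dot denotes $p\cdot\partial$, and $p^2=1$ is set after differentiation.

\paragraph{Renormalization scheme.}
A change of scheme, including the step from bare to renormalized operators, acts as $c_F\to Zc_F$ and $c_S\to Z'c_S+z_1c_F+z_2c_F^2$. Here $z_1$ comes from the time-ordered product of the kinetic and chromomagnetic operators, and $z_2$ from that of two chromomagnetic operators. In Lorentz invariant schemes $c_S=2c_F-1$ holds for every value of $c_F$. Hence $Z'=1$, $z_1=2(Z-1)$ and $z_2=0$.

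The product that defines $z_1$ also appears in the $1/m_b$ corrections to the states. It shifts $\mu_\pi^2$ by $-\frac12z_1c_F\rls$, and $c_F\mu_G^2$ by the opposite amount. The combinations
\begin{equation}
\rls,\qquad \mu_\pi^2+\kappa\rls,\qquad c_F(\mu_G^2-\rls)
\label{inv}
\end{equation}
are therefore invariant. It follows that (\ref{master}) has the same form in all such schemes, and that two schemes with the same $c_F$ give the same coefficients.

We use this freedom to stay in four dimensions. We work in the background Feynman gauge and raise the covariant kinetic operator of the quantum gluon to the power $1+\ep$. This preserves background gauge invariance and the Ward identities of the currents, and loops in the effective theory remain scaleless. We find below that minimal subtraction gives exactly (\ref{cF}), so our coefficients are those of the $\overline{\rm MS}$ scheme.

\paragraph{Feynman rules.}
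By a Fierz transformation, the charm line $X$ between the currents closes into $\frac12{\rm tr}[\sla\ell P_LX]$, and the $b$ line contains the vertex $\sla\nu(1-\gamma_5)$. The quark and gluon propagators have the symbols
\begin{equation}
\frac{\sla a+m}{D}-\frac{\gamma\cdot\Ft a\,\gamma_5+m\sla F}{D^2}\quad(D=a^2-m^2),\qquad\qquad
\frac{g_{\alpha\beta}}{k^2}-\frac{2F_{\alpha\beta}}{k^4}.
\label{prop}
\end{equation}
At tree level, (\ref{rule}) and (\ref{R}) then give (\ref{U}). To first order in $F$, a loop equals $C_1=C_F-C_A/2$ times the loop with a neutral gluon, plus $C_2=C_A/2$ times the loop with neutral internal quarks.

We assign Schwinger parameters $Tx$, $Ty$, $Tw$ to the $b$, $c$ and gluon lines, with $w=1-x-y$. The mean momenta of the gluon, $b$ and $c$ lines are
\begin{equation}
k=xp+yp',\qquad a=p-k,\qquad c=p'-k,
\end{equation}
and fluctuations of the loop momentum contract to $-g^{\mu\nu}/2T$. The basic triangle, with measure $d^4k/{\rm i}\pi^2$, equals $-\II{1}$, where
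\begin{equation}
\II{X}=\frac1{\Gamma(1+\ep)}\int_{x,y,w>0}\!\!dx\,dy\int_0^\infty\! dT\,T^\ep e^{-T\Delta}X,\qquad \Delta=k^2-yu-x(p^2-1).
\label{meas}
\end{equation}
An additional factor $1/D_a^j$ gives $(-Tx)^j/j!$, and likewise for the other lines. Under the integral,
\begin{equation}
\partial\to2Tw\,k+w(\partial_a+\partial_c)+\partial_{p'},
\label{der}
\end{equation}
where the last term acts on explicit $p'$ and $u$.

The regulator also produces a factor $w^\ep$, which we have left out of (\ref{meas}). It could matter in two places. The first is the linear infrared divergences, but these cancel between the box and the $b$ self-energy. The second is the ultraviolet poles. There it gives $\frac12$ for each self-energy and $-\frac32$ for each vertex, in units of $C_F\V^{(0)}$. We add the resulting $-2C_F\V^{(0)}$ explicitly.

\paragraph{Self-energies.}
The inverse propagator of a quark of mass $m$ is
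\[
\sla\Pi-m-\frac{\as}{4\pi}\Big\{C_F\big[\sla\Pi A(\sla\Pi^2)+B(\sla\Pi^2)-\delta m\big]+\sigma_1\,\gamma\cdot\Ft p\,\gamma_5+m\sigma_2\sla F\Big\},
\]
with $\delta m=mA(m^2)+B(m^2)$. Setting $\bar y=1-y$ and $\Delta_m=ym^2-y\bar yp^2$, Eq.~(\ref{prop}) gives
\begin{align}
A&=-\frac2\ep\int_0^1\!dy\,\bar y\Delta_m^{-\ep},&
\sigma_1&=2\int_0^1\!dy\,\bar y(2-y)(C_1y-C_2\bar y)\Delta_m^{-1-\ep},\nn\\
B&=\frac{4m}\ep\int_0^1\!dy\,\Delta_m^{-\ep},&
\sigma_2&=-4\int_0^1\!dy\,\bar y(C_1y-C_2\bar y)\Delta_m^{-1-\ep}.
\end{align}
For the $b$ quark let $\sigma=\sigma_1+\sigma_2$, and let a prime denote $d/dp^2$. On shell,
\begin{gather}
\sigma=-C_1-C_2\Big(\frac1\ep+3\Big),\qquad
\sigma_1=-C_1\Big(\frac2\ep+5\Big)-C_2\Big(\frac5\ep+3\Big),\nn\\
\sigma'=C_1\Big(\frac1\ep+4\Big)+C_2\Big(\frac3\ep+6\Big),\qquad
z_b\equiv A+2A'+2B'=-\frac3\ep-5 .
\label{os}
\end{gather}
Thus $\kappa=-\frac{\as}{2\pi}\sigma$, which reproduces (\ref{cF}). The redefinition that makes the action canonical multiplies $b$, on shell, by $1+\frac{\as}{8\pi}(C_Fz_b+\sigma_1\sla F+2\sigma'\gamma\cdot\Ft p\,\gamma_5)$.

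For the charm quark, the self-energy insertion gives the trace $C_F(\ell p')h_1+\Ft(\ell,p')(C_Fh_1'+h_2)$, where
\[
u^2h_1=(z+\rho)A+2m_c(B-\delta m),\qquad u^2h_2=(z+\rho)\sigma_1+2\rho\sigma_2 .
\]

\paragraph{Box.}
Before the loop integration, the terms without $F$ have
\[
S=\frac{8(a\nu)G}{k^2D_a^2},\qquad V=\frac{[2D_a\nu-4(a\nu)a]\,G}{k^2D_a^2},\qquad G=\frac{(c\ell)}{D_c}.
\]
With a neutral gluon, the contraction $\gamma^\alpha\cdots\gamma_\alpha$ removes the tensor part of the quark line and doubles its axial part. Using (\ref{star}) and (\ref{prop}), the terms linear in $F$ are
\begin{multline}
\frac{2C_1}{k^2}\bigg\{\frac{G\phi(\nu)+\psi(\partial G;\nu,a)}{D_a^2}-\frac{4G(a\nu)\phi(a)}{D_a^3}-\frac{\chi\big(\ell,c;2(a\nu)a-(D_a+2)\nu\big)}{D_a^2D_c^2}\bigg\}\\
-\frac{4C_2G}{k^4D_a^2}\big[2(a\nu)\phi(k)+D_a\phi(\nu)\big].
\end{multline}

\paragraph{Vertices.}
The two vertex diagrams are conjugate. Terms left with a single Levi-Civita tensor after (\ref{rule}) cancel between them, and the other terms are doubled. Define $\langle Z\rangle_s=-\frac12{\rm tr}[\sla s\sla\nu ZP_L]$, where $s$ is now the spin vector. After the loop integration, the spin-dependent numerator at $F=0$ is
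\begin{equation}
\A=\big\langle\sla a\sla o\sla\ell\sla c+\sla c\sla\ell\sla o\sla p+\sla a\sla r+\sla r\sla p-2(o\ell)/T\big\rangle_s\quad\hbox{at}\quad o=p',\ \ r=\rho\,\ell .
\end{equation}
We denote by $\A_a[b]$ its derivative with respect to $a$ along $b$, and similarly for $c,o,r,\ell$. The scalar and vector parts are
\[
S_V=\tfrac14{\rm tr}[\sla\nu(\sla p'\sla\ell\sla c+\rho\sla\ell)],\qquad
V_V^\mu=\tfrac14{\rm tr}[\gamma^\mu\sla\nu\sla a(\sla p'\sla\ell\sla c+\rho\sla\ell)]-2(\ell p')\nu^\mu/T .
\]
The two diagrams sum to $-\frac2u\II{C_FN_0+C_1N_1+C_2N_2}$, with
\begin{align}
N_0={}&uR[S_V/u,V_V/u]+\tfrac1u\big\{\rho\A_r[F^+\ell]-\A_o[\Ft p']\big\}\nn\\
&+\tfrac wu\big\{2TxF(p,p')\A+(\A_a+\A_c)[Fp']\big\}+w\big\{T\A_o[Fk]+\A_r[\Ft\ell]-\langle\sla F\sla\ell\sla c\rangle_s\big\},\nn\\
N_1={}&Ty\big\{\A_c[\Ft c]+\rho\A_r[F^-\ell]\big\}+Tx\big\{\A_a[\Ft a]+\langle\sla F(\sla c\sla\ell\sla p'+\rho\sla\ell)\sla p\rangle_s\big\}\nn\\
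&+Tw\big\{x\A_c[Fp]-y\A_a[Fp']-2TxyF(p,p')\A\big\}\label{N}\\
&+(2y-1)(\ell p')\phi(\nu)+(1-2x)\chi_0,\nn\\
N_2={}&-2Tw\big\{\A_o[Fp']+\A_c[Fc]+\A_\ell[F\ell]+\rho\A_r[F\ell]\big\}-2w\big[(\ell p')\phi(\nu)-\chi_0\big].\nn
\end{align}
The first line of $N_0$ contains the reduction (\ref{R}) and the $F$ term of the charm propagator outside the loop. Its second line is the bracket (\ref{star}) of that propagator with the loop, evaluated with (\ref{der}). In $N_1$ the first line contains the $F$ terms of the two internal quarks. The second is their bracket, simplified with $F(c,a)=wF(p',p)$, $a-yq=wp$ and $c+xq=wp'$. The third collects the terms where both indices of $F$ are contracted with Dirac matrices from different propagators. Finally, $N_2$ comes from the $F$ term of the gluon propagator.

\section{The $O(\as\rls/m_b^3)$ results}

The one-loop spin-orbit coefficient is
\begin{equation}
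\boxed{\;\W^{(LS,1)}=-\frac1{12}{\rm Disc}\Big[2\V^{(1)}(p)+\dv\V^{(1)}\Big]-\frac12\Big[C_F+C_A\Big(1+\ln\frac\mu{m_b}\Big)\Big](\nu p)(\ell p')\,\delta(u),\;}
\label{result}
\end{equation}
and the structure functions follow from (\ref{Wi}) and (\ref{div}). For any $n$,
\begin{align}
\V^{(1)}(n)={}&C_F(z_b-2)\V^{(0)}+\frac{(\ell p')}u\big[\sigma_1\phi(\nu)+6\sigma'(\nu p)(np)\big]-2\sigma R_\kappa\big[0,\nu(\ell p')/u\big]\nn\\
&+C_FU[h_1]-\chi_0h_2\label{V1}\\
&+\II{C_FB_0+C_1B_1+C_2B_2}-\frac2u\II{C_FN_0+C_1N_1+C_2N_2}.\nn
\end{align}
The constants are those of (\ref{os}). Renormalization replaces the pole $1/\ep$ of the sum by $\ln(\mu^2/m_b^2)$. With $L=\ln(-u/\rho)$, the self-energy functions are
\begin{align}
uh_1={}&-\frac1\ep-2+\ln\rho+\frac\rho z+\frac{u^2-4\rho z}{z^2}L,\\
u^2h_2={}&C_1\Big[\frac{u(\rho-u)}{z^2}-2-\frac{2\rho u^2}{z^3}L\Big]
+C_2\Big[4\ln(-u)-\frac4\ep-6+\frac{u(3\rho+u)}{z^2}+\frac{2\rho^2u}{z^3}L\Big].\nn
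\end{align}
The box polynomials are $B_0=R[S_B,V_B]$, evaluated with (\ref{der}), and $B_{1,2}$, where
\begin{align}
S_B={}&8Tx(a\nu)(c\ell)-4x(\ell\nu),\nn\\
V_B={}&-4Tx(a\nu)(c\ell)\,a+2x\big[(\ell\nu)a+(a\nu)\ell\big]-2(1-x)(c\ell)\,\nu,\nn\\
B_1={}&4T^2x\big\{y\big[(a\nu)\chi(\ell,c;a)-\chi(\ell,c;\nu)+(c\ell)\psi(c;\nu,a)\big]+x(c\ell)(a\nu)\phi(a)\big\}\nn\\
&+2T\big\{y(1-x)\chi(\ell,c;\nu)-xy\chi(\ell,\nu;a)+x(y-x)(a\nu)\phi(\ell)-x^2(\ell\nu)\phi(a)\\
&\qquad+x(1-x+2y)(c\ell)\phi(\nu)+x(1-y)\psi(\ell;\nu,a)-xy\psi(c;\nu,\ell)\big\},\nn\\
B_2={}&8T^2wx(a\nu)(c\ell)\phi(k)+4Tw\big\{x(a\nu)\phi(\ell)-x(\ell\nu)\phi(k)-(1-x)(c\ell)\phi(\nu)\big\}.\nn
\end{align}

We now list the vertex polynomials (\ref{N}) for all the components that enter (\ref{div}). For $b=k,a,c$ we write $b=(b_0,0,0,b_3)$ and $b_\pm=b_0\pm b_3$. With $o_\pm=E\pm P$ we have $k_\pm=x+yo_\pm$, $a_\pm=1-k_\pm$ and $c_\pm=o_\pm-k_\pm$. We also use
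\begin{gather*}
Y=a_+c_--1/T,\qquad \eta=o_-c_+-\rho,\qquad\bar\eta=o_+c_--\rho,\qquad\theta=o_-c_-,\\
\omega=P\big[xa_0+y(\rho-c\cdot p')\big],\qquad \xi=k_+\theta-\rho k_-,\\
\zeta=a_+\theta+\rho a_--2o_-/T,\qquad \beta=\theta(o_++E)+\rho(o_-+E).
\end{gather*}
For $\V_{++}$:
\begin{align}
N_0&=\tfrac{4E}u\big[w(\rho+k_+o_-)+o_-Y\big]-2Y(1+2Twk_0o_-)-2w\big[k_++o_-(a_++c_-)\big],\nn\\
N_1&=4T\big[xwk_+o_--yw\rho E+yk_+(\rho-o_-c_3)+x(\theta-\rho a_3)\big]+2(2y-1)o_-,\label{first}\\
N_2&=-4w\big[Tk_+(\theta+\rho)+o_-\big].\nn
\end{align}
For $\V_{+-}$:
\begin{align}
N_0={}&\tfrac4u\big[wEo_+c_++k_+(Pc_++\rho)+E(\rho a_+-o_+/T)\big]\nn\\
&+4Twk_0(k_+c_+-\rho a_++o_+/T)+2w(k_+-2c_+-\rho)+2/T,\nn\\
N_1={}&4T\big[x(\rho-o_+c_+a_3)-ywEo_+c_+\big]+2(2y-1)o_+,\\
N_2={}&-4w\big[Tk_+(o_+c_++\rho)+o_+\big].\nn
\end{align}
For $\V_{TT}$:
\begin{align}
N_0={}&\tfrac2u\big[wPE(1-x)+P(c_0-1/T)+\rho a_3+E\omega\big]-2Twk_0(c_3+\omega)\nn\\
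&+w\big[a_3+P(1-2x)\big]-a_3c_0-a_0c_3,\nn\\
N_1={}&2T\big[xw(1-x)P-yc_3(ap')\big]+P(1-2x),\\
N_2={}&2w\big[T(xP+\omega)+P\big].\nn
\end{align}
For $\V_{+T}$:
\begin{align}
N_0={}&\tfrac1u\big\{2TwxPk_+\eta+w\big[k_+o_-(o_++E)+2PE-o_+\eta-E\bar\eta\big]\nn\\
&\quad+P(a_+c_-+c_+-2/T)-2\rho k_++2Ea_+\eta\big\}-a_+c_+\nn\\
&+Tw\big[k_0(a_+c_--c_+-2a_+\eta)-k_+k_-c_+\big]+w(2c_0-2k_+-\eta-a_+o_-),\nn\\
N_1={}&-2T^2xywPk_+\eta+Tw\big[2x(k_+o_-+P)+y(o_+\eta+E\bar\eta)\big]\\
&+Ty\big[2\rho k_+-c_3(2E-k_+o_-)\big]+Tx(a_3\bar\eta+\eta+\bar\eta)+P(1-2x),\nn\\
N_2={}&2wP\big[Tx(1+a_+)+1\big].\nn
\end{align}
For $\V_{T+}$:
\begin{align}
N_0={}&\tfrac1u\big\{2TwxP\xi-w\big[\beta+k_+o_-(E+o_-)\big]+k_-(Pc_--2\rho)-2E\zeta\big\}+a_+c_--2/T\nn\\
&+Tw\big[2k_0\zeta-c_-k_-(k_++k_0)\big]+w(2c_-+k_3+\theta+a_+o_-+\rho),\nn\\
N_1={}&-2T^2xywP\xi+Tw(y\beta-2xk_+o_-)+Ty(k_+o_-c_3-2\rho k_0)\label{last}\\
&-Tx\big[a_3(\theta-\rho)+2(\theta+\rho)\big]-2(2y-1)o_-,\nn\\
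N_2={}&2Tw\big[\theta(k_0+k_+)+\rho(k_0+k_-)\big]+4wo_- .\nn
\end{align}
The other components follow by reflection: $\V_{-i,-j}(P)=-\V_{ij}(-P)$, $\V_{-T}(P)=\V_{+T}(-P)$ and $\V_{T-}(P)=\V_{T+}(-P)$. Every monomial is integrated by Eq.~(\ref{mono}) of the Appendix, which yields the contact terms, the plus distributions and the regular part.

For example, the most singular real-emission term is
\begin{equation}
W^{(LS,1)}_{1,2,3}\supset\Big[\frac83C_F(1-E_0I_{1,0})\,d_{1,2,3}-\frac23C_A\,e_{1,2,3}\Big]\Big[\frac1{u^3}\Big]_+ ,
\end{equation}
with $d=\big(E_0\lambda_0,\ 4q^2-8E_0(1-E_0),\ 4E_0^2\big)$ and $e=\big(E_0\lambda_0,\ 2\lambda_0+4q^2,\ \lambda_0\big)$. Here $I_1=\ln(o_+/o_-)/2P$, and $I_{1,0}$ is its value at $u=0$.

\paragraph{Checks.}
Using (\ref{pole}), the poles of the individual diagrams add up to
\begin{equation}
\V^{(1)}(n)\big|_{\rm pole}=\frac{C_A}\ep\Big[(np)\,\V^{(0)}(p)+n_\perp\!\cdot\partial\,\frac{(\nu p)(\ell p')}u\Big]
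\label{poles}
\end{equation}
for arbitrary $n,\ell,\nu$. This is exactly what the invariance of (\ref{inv}) requires.

Rotational invariance at zero recoil imposes
\[
\V_{++}-\V_{+-}=2\V_{+T},\qquad \V_{++}+\V_{+-}=-2\V_{T+}
\]
at $P=0$, and $\V_{+-}-\V_{++}=2(\V_{TT}-\V_{+T}+\V_{T+})$ for the terms linear in $P$. Each of $N_0,N_1,N_2$ in (\ref{first})--(\ref{last}) satisfies these three conditions.

At $n=p$, Eq.~(\ref{V1}) gives the chromomagnetic coefficients, which we have compared with \cite{AGN}. Both results are analytic in $E$ and $z$, so any convenient point can be used. For $E=\frac32$, $z=2$, $\rho=2-u$ and $u>0$ we obtain, with $l=\ln2$,
\begin{align}
3W_1^{(G,1)}={}&C_F\Big[\frac{105l-70}{u^2}+\frac{37-48l}{2u}+\frac{29}{16}-\frac{45}2l+\Big(\frac{377}{16}-20l\Big)u+\Big(10l-\frac{65}8\Big)u^2\Big]\nn\\
&+\frac{C_A}2\Big[-\frac2{u^2}+\frac{21+28l}{2u}+\frac{87}4-46l+(24l-15)u\Big],\\
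3W_3^{(G,1)}\big|_{C_F}={}&\frac{102l-68}{u^2}+\frac{39-44l}u+\frac{31}8-23l+\Big(10l-\frac{15}8\Big)u .\nn
\end{align}
Every coefficient agrees with \cite{AGN}. For both colour structures we also reproduce the $\delta'(u)$ term of $W_1^{(G,1)}$ for general kinematics, and its $\delta(u)$ term at $E_0=2$, $\rho=4$. We have not compared $W_2$.

The contact terms of $W_3^{(G,1)}$ do not agree. At $\mu=m_b$ our coefficient of $\delta'(u)$ is
\begin{multline}
\frac23C_F\Big[20E_0^2I_{1,0}-10E_0S-4E_0(I_{2,0}-I_{4,0})-\frac52\ln\rho-3-23E_0\Big]\\
+\frac23C_A\Big[2E_0-(E_0+2E_0^2+\rho)I_{1,0}-\Big(E_0-\frac12\Big)\ln\rho\Big],
\label{W3}
\end{multline}
where $S$, $I_{2,0}$ and $I_{4,0}$ are the functions of \cite{AEGN}. Eqs.~(5.7) and (5.8) of the arXiv version of \cite{AGN} have $25E_0$ in place of $23E_0$, and $E_0$ in place of the first term $2E_0$. We also find a rational difference in the $\delta(u)$ term.

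A helicity argument favours (\ref{W3}). The double pole in $W_1-PW_3$ requires an on-shell charm quark of positive helicity, so it should vanish for $\rho\to0$. Our result does, whereas the printed one leaves $\frac23(2C_F+C_A)E_0^2\,\delta'(u)$. We have not traced the origin of the difference. Eq.~(\ref{result}) does not use the results of \cite{AGN}.

\section{Reparameterization invariance relations}

Let us integrate (\ref{master}) over the lepton phase space with a weight $\Omega$, which may include cuts. The integral of $\Omega\,\V^\mu$ is a vector that depends only on $p$, so its transverse part vanishes. The corresponding moment therefore obeys
\begin{equation}
M^{(LS)}=-M^{(G)}-\kappa M^{(b)}+\frac13\int d\Phi\;{\rm Disc}\,\V(n)\big|_{n=\partial_\perp\Omega},
\end{equation}
and no derivative of $\V$ is needed in practice. For the width and the $q^2$ spectrum, $\Omega$ does not depend on $v$. To all orders in $\as$ we then have
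\begin{equation}
\boxed{\;\Gamma=\Gamma^{(b)}\Big[1-\frac{\mu_\pi^2}{2m_b^2}-(c_F-1)\frac{\rls}{2m_b^3}\Big]+\frac{\Gamma^{(G)}}{2m_b^2}\Big[\mu_G^2-\frac{\rls}{m_b}\Big]+\dots\;}
\label{width}
\end{equation}
The dots stand for the Darwin and four-quark terms and for higher powers.

The relation of \cite{Manohar}, used in \cite{FG}, is $\Gamma^{(LS)}=-\Gamma^{(G)}$. Refs.~\cite{MMP,Moreno} apply it to $c_F\mu_G^2$ and $c_S\rls$, which amounts to $\Gamma^{(LS)}=-(c_S/c_F)\Gamma^{(G)}$. The conflict between the two was noted in \cite{FG}. Both agree with (\ref{width}) at tree level, and neither does at $O(\as)$.

The new term can be confirmed in two ways. First, consider a Dirac fermion with a Pauli coupling $g_P=\kappa/m$. By $c_S=2c_F-1$, the expectation value of its Hamiltonian contains
\[
m+\frac{\mu_\pi^2}{2m}-\Big(\frac1{2m}+\frac{g_P}2\Big)\mu_G^2+\Big(\frac1{4m^2}+\frac{g_P}{2m}\Big)\rls .
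\]
The Feynman--Hellmann theorem gives $\langle\bar bb\rangle$ by differentiating the coefficients with respect to $m$ at fixed $g_P$. The result is (\ref{bb}). Thus the Lorentz scalar $\bar bb$ already violates the uncorrected relation.

Second, the one-loop pole (\ref{poles}) produces a term $-\frac13\kappa_{\rm pole}\,\dv\partial f$ in $\T^{(LS)}$. It has to be removed by a counterterm proportional to $\T^{(\pi)}=-f-\frac13\dv\partial f$. This is possible only if $-\kappa_{\rm pole}f$ is present as well. Without the new term the width would depend on $\mu$.

For $m_b=4.6$~GeV, $m_c=1.15$~GeV and $\mu=m_b$, Ref.~\cite{AGN} gives $-(1.94+2.42\,\as/\pi)\mu_G^2/m_b^2$ for the chromomagnetic term, relative to the tree-level width. This number does not involve $W_3$. Since $\kappa/2=\frac{13}{12}\frac{\as}\pi$, the spin-orbit term is
\begin{equation}
\Big(1.94+1.34\,\frac{\as}\pi\Big)\frac{\rls}{m_b^3}.
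\end{equation}
The two earlier prescriptions give $2.42$ and $6.6$ in place of $1.34$. For $|\rls|\sim0.1$~GeV$^3$ the differences are below one per mille of the width. The new term cancels in normalized $q^2$ moments.

\section{Summary}

We have extended the $O(\as)$ calculation of the $\bar B\to X_c\ell\nu$ structure functions from the dimension five operators \cite{AEGN,AGN} to the dimension six spin-orbit operator. The result, Eqs.~(\ref{result})--(\ref{last}), applies to any moment with any cut. It covers massive leptons too, since Eqs.~(\ref{N}) and (\ref{V1}) determine $W_4$ and $W_5$. We have also corrected the RI relation for the spin-orbit term to all orders in $\as$, Eq.~(\ref{width}).

The Darwin coefficient is the remaining two-quark contribution at $O(\as/m_b^3)$. The difference we find in the contact terms of $W_3^{(G,1)}$ affects the lepton energy moments and should be checked by an independent calculation.

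\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

All the integrals are of the form $\II{T^mx^iy^j}$ with $-1\le m\le2$. Set $x=r(1-t)$ and $y=rt$, so that $\Delta=r(rX-tu)$ with $X=(1-t)^2+2Et(1-t)+zt^2$. Writing $\int_0^1dr=\int_0^\infty dr-\int_1^\infty dr$ and $N=i+j$, we get
\begin{multline}
\II{T^mx^iy^j}=\int_0^1\frac{dt\,(1-t)^it^j}{\Gamma(1+\ep)}\bigg\{\Gamma(N-m+1-\ep)\,\Gamma(2m-N+2\ep)\frac{(-tu)^{N-2m-2\ep}}{X^{N-m+1-\ep}}\\
+\sum_{l\ge0}\frac{\Gamma(m+1+l+\ep)}{l!\,(N-2m-l-2\ep)}\frac{(tu)^l}{X^{m+1+l+\ep}}\bigg\}.
\label{mono}
\end{multline}
Endpoint singularities are defined by analytic continuation. The series converges in the physical region and is regular at $u=0$. It contributes only through the explicit poles in $u$ that multiply it, so finitely many terms are needed. The discontinuities follow from
\begin{gather}
{\rm Disc}\,\frac1{u^{n+1}}=\frac{(-1)^n}{n!}\delta^{(n)}(u),\qquad {\rm Disc}\,(-u)^\alpha=\frac{\sin\pi\alpha}\pi\,u^\alpha\theta(u),\nn\\
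u^{-n+\gamma}\theta(u)=\sum_{l=0}^{n-1}\frac{(-1)^l\,\delta^{(l)}(u)}{l!\,(1+l-n+\gamma)}+\sum_{l\ge0}\frac{\gamma^l}{l!}\Big[\frac{\ln^lu}{u^n}\Big]_+ ,
\end{gather}
with the plus distributions defined on $[0,1]$ as in \cite{AEGN}.

For $u>0$ this gives, in the limit $\ep\to0$,
\begin{equation}
{\rm Disc}\II{T^mx^iy^j}=-\frac{\Gamma(N-m+1-\ep)}{\Gamma(N-2m+1-2\ep)}\,u^{N-2m}K_{i,N-m+1-\ep},
\end{equation}
where $K_{i,n}=\int_0^\infty dx\,x^i(x^2+2Ex+z)^{-n}$. These integrals reduce to $K_{0,1}=I_1$ through
\begin{gather}
K_{i+2,n}+2EK_{i+1,n}+zK_{i,n}=K_{i,n-1},\qquad K_{1,n+1}+EK_{0,n+1}=\frac1{2nz^n},\nn\\
n\lambda K_{0,n+1}=\frac{2E}{z^n}-2(2n-1)K_{0,n}.
\end{gather}
For $u\ne0$ the ultraviolet pole is $\II{1/T}\to1/2\ep$, and the infrared poles are
\begin{multline}
\II{T^2(d_{20}x^2+d_{11}xy+d_{30}x^3)+T(d_{00}+d_{10}x)}\\
\to-\frac1{2\ep}\Big[\frac{d_{11}-2E(d_{20}+d_{00})}{u^2}-\frac{d_{30}+d_{10}}u\Big].
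\label{pole}
\end{multline}

The traces in (\ref{N}) reduce to products of $2\times2$ matrices. In the rest frame, a string of slashed vectors acting on $P_L$ alternates between $b=b_0+\vec b\cdot\vec\sigma$ and $\bar b=b_0-\vec b\cdot\vec\sigma$. Let ${\sf f}$ and ${\sf f}'$ be the left- and right-handed blocks of $\sla F$. The vector $F^+b$ is represented by ${\sf f}b$, or by $-\bar b\,{\sf f}$ in a barred position. Likewise $F^-b$ is represented by $b\,{\sf f}'$ or $-{\sf f}'\bar b$. With $[X]=\frac12{\rm tr}X$, the rule (\ref{rule}) and the completeness of the Pauli matrices give
\begin{equation}
\langle X{\sf f}Y\rangle_s\to{\rm Re}\,\big\{2[\bar\nu Xn][Y]+2[\bar\nu X][\bar nY]-n_0[\bar\nu XY]\big\}.
\end{equation}
The same formula holds for ${\sf f}'$ with $n_0\to-n_0$. For $n_0=0$ one has $F(p,p')=\frac12\{{\sf f},p'\}-E{\sf f}$, while for $n=p$ this factor vanishes. Since $a$, $c$, $k$ and $p'$ are diagonal matrices, Eqs.~(\ref{first})--(\ref{last}) follow by multiplying their entries.

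\begin{thebibliography}{99}
\bibitem{ope} I.~Bigi, N.~Uraltsev and A.~Vainshtein, Phys.\ Lett.\ B {\bf 293} (1992) 430; B.~Blok, L.~Koyrakh, M.~Shifman and A.~Vainshtein, Phys.\ Rev.\ D {\bf 49} (1994) 3356; A.~V.~Manohar and M.~B.~Wise, Phys.\ Rev.\ D {\bf 49} (1994) 1310.
\bibitem{GK} M.~Gremm and A.~Kapustin, Phys.\ Rev.\ D {\bf 55} (1997) 6924 [hep-ph/9603448].
\bibitem{high} T.~Mannel, S.~Turczyk and N.~Uraltsev, JHEP {\bf 11} (2010) 109 [arXiv:1009.4622]; T.~Mannel, I.~S.~Milutin and K.~K.~Vos, JHEP {\bf 02} (2024) 226 [arXiv:2311.12002]; G.~Finauri, arXiv:2501.09090.
\bibitem{Aquila} V.~Aquila, P.~Gambino, G.~Ridolfi and N.~Uraltsev, Nucl.\ Phys.\ B {\bf 719} (2005) 77 [hep-ph/0503083].
\bibitem{BBL} T.~Becher, H.~Boos and E.~Lunghi, JHEP {\bf 12} (2007) 062 [arXiv:0708.0855].
\bibitem{AEGN} A.~Alberti, T.~Ewerth, P.~Gambino and S.~Nandi, arXiv:1212.5082.
\bibitem{AGN} A.~Alberti, P.~Gambino and S.~Nandi, JHEP {\bf 01} (2014) 147 [arXiv:1311.7381].
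\bibitem{MMP} T.~Mannel, D.~Moreno and A.~A.~Pivovarov, Phys.\ Rev.\ D {\bf 105} (2022) 054033 [arXiv:2112.03875].
\bibitem{Moreno} D.~Moreno, arXiv:2207.14245.
\bibitem{fit} M.~Fael, I.~S.~Milutin, M.~Prim and K.~K.~Vos, arXiv:2609.28752.
\bibitem{Manohar} A.~V.~Manohar, Phys.\ Rev.\ D {\bf 82} (2010) 014009 [arXiv:1005.1952].
\bibitem{Luke} M.~E.~Luke and A.~V.~Manohar, Phys.\ Lett.\ B {\bf 286} (1992) 348 [hep-ph/9205228]; A.~V.~Manohar, Phys.\ Rev.\ D {\bf 56} (1997) 230 [hep-ph/9701294].
\bibitem{MV} T.~Mannel and K.~K.~Vos, JHEP {\bf 06} (2018) 115 [arXiv:1802.09409]; M.~Fael, T.~Mannel and K.~K.~Vos, arXiv:1812.07472.
\bibitem{NSVZ} V.~Novikov, M.~Shifman, A.~Vainshtein and V.~Zakharov, Fortsch.\ Phys.\ {\bf 32} (1984) 585; L.~F.~Abbott, Nucl.\ Phys.\ B {\bf 185} (1981) 189.
\bibitem{FG} G.~Finauri and P.~Gambino, JHEP {\bf 02} (2024) 206 [arXiv:2310.20324].
\end{thebibliography}

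\end{document}
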